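\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\bbC{\mathbb{C}}
\def\bbF{\mathbb{F}}
\def\bbQ{\mathbb{Q}}
\def\J{\mathscr{J}}
\def\R{\mathscr{R}}
\def\L{\mathscr{L}}
\def\H{\mathscr{H}}
\def\cT{\mathcal{T}}
\def\cI{\mathcal{I}}
\def\cU{\mathcal{U}}
\def\cP{\mathcal{P}}
\def\bV{\mathbf{V}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\rank{rank}

\begin{document}

\title[Countable universality for locally finite semigroups]{Countable universality for locally finite semigroups, monoids and inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
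Hall's universal group contains every countable locally finite group. Dolinka and Gray constructed counterparts $\cT$ and $\cI$ of this group for semigroups and inverse semigroups, and asked whether they have the same property. We prove that $\cI$ does, and that it is the only countable existentially closed locally finite inverse semigroup. For semigroups there is no universal object at all: no semigroup of cardinality less than $2^{\aleph_0}$ embeds all countable bands, or all countable commutative nilpotent semigroups. We characterise the subsemigroups of $\cT$ by their linear representations, and use this to solve the universality problem for every variety and pseudovariety of monoids. If a pseudovariety omits three particular monoids, of orders $3$, $6$ and $6$, then $\cT$ embeds every countable monoid that is locally in it. If it contains one of them, no countable semigroup does.
\end{abstract}

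\maketitle

\section{Introduction}

P.\ Hall's universal group $\cU$ \cite{PHall} is a countable locally finite group which contains every finite group, and in which isomorphisms between finite subgroups extend to automorphisms. Every countable locally finite group embeds in $\cU$, and $\cU$ is the only countable existentially closed locally finite group; see \cite[Chapter~6]{KW} and \cite{MS}. Both facts rest on the amalgamation property for finite groups.

Finite semigroups do not have the amalgamation property, and neither do finite inverse semigroups. In response to a question of Droste, Dolinka and Gray \cite{DG} nevertheless found a canonical countable locally finite semigroup $\cT$, and a canonical countable locally finite inverse semigroup $\cI$. These contain all finite semigroups, respectively all finite inverse semigroups, and are as homogeneous as this allows. Their infinite subsemigroups were left undetermined. Section~8 of \cite{DG} poses four problems, asking whether all countable locally finite semigroups embed in $\cT$, whether each embeds in some limit of finite full transformation semigroups, whether any countable semigroup embeds them all, and whether all countable locally finite inverse semigroups embed in $\cI$.

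In this article we solve these problems, and then determine where universality breaks down.
\begin{itemize}
\item The first three problems have negative answers, even for bands and for commutative nilpotent semigroups (Theorem~\ref{thm_no}).
\item The fourth has a positive answer, and $\cI$ has the same model-theoretic characterisation as Hall's group (Theorem~\ref{thm_inv}).
\item A countable semigroup embeds in $\cT$ if and only if it embeds in a direct limit of finite semisimple algebras over $\bbF_2$. This amounts to a boundedness condition on representations of its finite subsemigroups (Theorem~\ref{thm_char}).
\item For every pseudovariety of monoids, and every pseudovariety of bands, either $\cT$ embeds all countable objects that are locally in the pseudovariety, or no countable semigroup does. Three small monoids decide which case occurs (Theorem~\ref{thm_main}).
\end{itemize}
The last of these is our main result. It shows that $\cT$ does the work of Hall's group for every variety of monoids where any countable semigroup can. Its positive half reaches classes which have no amalgamation property. Among bands, for example, Fra\"\i ss\'e's theorem supplies a universal object for normal bands (see \cite{QG}). We show that $\cT$ contains every countable regular band.

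The negative results use zigzags of the kind familiar from Isbell's theorem and from tensor products of actions \cite[Chapter~8]{Howie}, followed by the usual counting of types. The closest earlier work on the positive side is that of T.\ E.\ Hall \cite{H75,H87} and of Okni\'nski and Putcha \cite{OP} on amalgams of finite semigroups. Lemma~\ref{lem_conj} below is essentially a reformulation of their amalgamation results, and Theorem~\ref{thm_inv} follows from it by compactness. Theorems~\ref{thm_char} and~\ref{thm_main} need different arguments, because a finite semigroup whose algebra is not semisimple can sit inside $\cT$ in infinitely many inequivalent ways. An essential tool for both is a theorem of Kov\'acs \cite{Kovacs} on the algebras of finite matrix monoids.

The paper has eight sections. Section~2 fixes notation and lists the results we quote, and Section~3 states the main theorems. Section~4 contains the counterexamples. In Section~5 we prove that $\cI$ is universal, and in Section~6 we characterise the subsemigroups of $\cT$. The classification of pseudovarieties is proved in Section~7. Section~8 gives some consequences and an open problem.

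\section{Preliminaries}

\subsection{Semigroup notation}
We follow \cite{Howie} and compose maps from left to right. The monoid $S^1$ is always obtained by adjoining a new identity to $S$, and $S^{opp}$ is the opposite semigroup. In a periodic semigroup $a^\omega$ is the idempotent power of $a$. A semigroup \emph{divides} $S$ if it is a quotient of a subsemigroup of $S$. All embeddings are semigroup embeddings, and identity elements are not required to act trivially in actions or representations.

Let $A$ be a finite completely regular semigroup, that is, a finite union of groups. Its subsemigroups and quotients are completely regular, and $A$ is a semilattice of its $\J$-classes, which are completely simple. For a $\J$-class $K$, the set $A_K=\{a\in A: J_a\geq K\}$ is a subsemigroup whose complement is empty or an ideal. For $x\in K$ and $a\in A_K$ we have $xa\,\R\,x$ and $ax\,\L\,x$. The semigroup $A_K$ acts on the right on the set $\Lambda_K$ of $\L$-classes of $K$, and on the left on the set $I_K$ of its $\R$-classes. Elements of $K$ act on both sets as constant maps. Whenever $A_K$ acts on a set $X$, we write $X^\infty$ for the $A$-set obtained by adding a fixed point $\infty$ and letting the elements outside $A_K$ map everything to $\infty$. If $A$ is \emph{orthodox}, meaning that its idempotents form a subsemigroup, then each $K$ is the direct product of a group and a rectangular band.

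\subsection{Representations}
Linear representations are finite-dimensional, and $FX$ denotes the vector space over a field $F$ with basis $X$. A representation is \emph{$d$-bounded} if it is a direct sum of representations of dimension at most $d$. By the Krull--Schmidt theorem, direct summands of a $d$-bounded representation are $d$-bounded. An $F$-algebra is \emph{ultramatricial} if it is the union of a countable chain of subalgebras, each a finite direct product of full matrix algebras over $F$.

\begin{thm}[Kov\'acs \cite{Kovacs}]\label{thm_kov}
Let $M$ be the multiplicative monoid $M_n(\bbF_q)$, and let $F$ be a field whose characteristic does not divide $q$. For each $r$, the ideal of $FM$ spanned by the matrices of rank at most $r$ has an identity element. The algebra $\bbC M$ is semisimple.
\end{thm}

The first assertion is usually stated for $r=n-1$. The other cases follow by induction, since that ideal is Morita equivalent to $FM_{n-1}(\bbF_q)$; see also \cite[Theorem~2.1 and Section~3.3]{Kuhn}. The second assertion is also due to Faddeev and to Okni\'nski and Putcha.

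\subsection{The semigroups $\cT$ and $\cI$}\label{sub_TI}
Call a semigroup \emph{$\J$-linear} if its $\J$-classes form a chain. We need the following facts from \cite[Sections~2--4]{DG}.

The semigroup $\cT$ is the union of a chain of finite full transformation semigroups $\cT_n$, and it embeds every finite semigroup. Suppose that $A\cong\cT_n$, or that $A$ is finite and $\J$-linear with $\bbC A$ semisimple. Then every isomorphism between two copies of $A$ in $\cT$ extends to an automorphism of $\cT$. Since $\cT_n$ embeds in $M_n(\bbF_q)$, it follows that for each $q$ every finite subset of $\cT$ lies in a copy of some $M_n(\bbF_q)$.

The inverse semigroup $\cI$ is the union of a chain of finite symmetric inverse semigroups $\cI_n$, and it embeds every finite inverse semigroup. Every isomorphism between finite $\J$-linear inverse subsemigroups of $\cI$ extends to an automorphism. Hence $\cI$ has the \emph{extension property}: if $A\leq\cI$ is finite, inverse and $\J$-linear, then any finite inverse semigroup containing $A$ embeds in $\cI$ over $A$. By \cite[Theorem~4.1]{DG}, $\cI$ is the only union of a chain of finite symmetric inverse semigroups which has this property.

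\subsection{Pseudovarieties and three small monoids}
A \emph{pseudovariety} of semigroups, or of monoids, is a class of finite ones closed under substructures, quotients and finite direct products. A semigroup or monoid is \emph{locally in} a pseudovariety $\bV$ if all its finitely generated substructures belong to $\bV$. If $A\in\bV$, then every member of the variety generated by $A$ is locally in $\bV$.

Let $N=\{1,a,0\}$ be the monoid with $a^2=0$. It generates the variety defined by $xy=yx$ and $x^2=x^3$. A finite monoid is completely regular if and only if $N$ does not divide it.

Let $Q$ be the monoid of transformations of $\{0,1,2\}$ which consists of the identity, the three constant maps and the two retractions onto $\{0,1\}$. It is a band of order $6$. Our three monoids are $N$, $Q$ and $Q^{opp}$.

\section{Universal countable locally finite semigroups}

We now state the main results.

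\begin{thm}\label{thm_no}
Let $M$ be a semigroup of cardinality less than $2^{\aleph_0}$. Each of the following classes has a countable member which does not embed in $M$:
\begin{enumerate}
\item the commutative semigroups satisfying $x^2=0$ and $x_1x_2x_3x_4=0$;
\item the variety of bands generated by $Q$;
\item the variety of bands generated by $Q^{opp}$.
\end{enumerate}
\end{thm}

All three classes are locally finite, while $M$ is not assumed to be. A limit of finite full transformation semigroups embeds in $\cT$ by \cite[Proposition~8.1]{DG}, so the theorem answers all three of the problems on semigroups in \cite[Section~8]{DG}.

A member $E$ of a class is \emph{existentially closed} if every finite system of equations and inequations over $E$ that has a solution in some extension of $E$ in the class has a solution in $E$.

\begin{thm}\label{thm_inv}
Every countable locally finite inverse semigroup embeds in $\cI$. Up to isomorphism, $\cI$ is the only countable existentially closed member of the class of locally finite inverse semigroups.
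\end{thm}

\begin{thm}\label{thm_char}
Let $S$ be the union of a chain $S_1\leq S_2\leq\cdots$ of finite semigroups, and let $F$ be any finite field. The following are equivalent:
\begin{enumerate}
\item $S$ embeds in $\cT$;
\item $S$ embeds in the multiplicative semigroup of an ultramatricial $F$-algebra;
\item there are faithful representations $V_j$ of $S_j$ over $F$, and numbers $d_i$, such that the restriction of $V_j$ to $S_i$ is $d_i$-bounded for all $j\geq i$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm_main}
Let $\bV$ be a pseudovariety of monoids, or a pseudovariety of orthodox completely regular semigroups. Let $\mathcal{C}$ be the class of countable monoids, respectively semigroups, which are locally in $\bV$. The following are equivalent:
\begin{enumerate}
\item $\cT$ embeds every member of $\mathcal{C}$;
\item some semigroup of cardinality less than $2^{\aleph_0}$ embeds every member of $\mathcal{C}$;
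\item $\bV$ contains none of $N$, $Q$ and $Q^{opp}$.
\end{enumerate}
\end{thm}

Taking $\bV$ to consist of the finite members of a variety, we obtain the same classification for the countable locally finite members of any variety of monoids or of bands.

\section{Zigzags and the proof of Theorem~\ref{thm_no}}

For each set $W\subseteq\N=\{1,2,\dots\}$ we construct a semigroup with finitely many distinguished elements, from which $W$ can be recovered in any larger semigroup.

\subsection{Commutative nilpotent semigroups}
Let $P=\{r,s,t,x_0,x_1,\dots,y_1,y_2,\dots\}$, and call the following three-element subsets of $P$ \emph{edges}:
\[
\{x_{k-1},s,y_k\},\quad \{x_k,t,y_k\}\quad(k\in\N),\qquad \{x_k,r,y_k\}\quad(k\in W).
\]
For $a,b\in P$ let $[a,b]$ be the set of all $p$ such that $\{a,b,p\}$ is an edge. Let $S_W$ be the disjoint union of $P$, the collection of non-empty sets of the form $[a,b]$, and two more elements $z$ and $0$. Put $ab=[a,b]$ when this set is non-empty, put $p[a,b]=[a,b]p=z$ when $p\in[a,b]$, and let all other products be $0$.

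In either bracketing, a product of three elements is $z$ if they form an edge, and is $0$ otherwise. So $S_W$ is a semigroup in class (1) of Theorem~\ref{thm_no}. Writing $c=sy_1$, we have $x_0c=z$ and, for $k\in\N$,
\[
ty_k=sy_{k+1}=\{x_k\},\qquad x_{k-1}s=x_kt=\{y_k\}.
\]
Moreover $ry_n=ty_n$ for $n\in W$, and $x_nr=0$ for $n\notin W$.

\begin{lem}\label{lem_nil}
Let $n\in\N$. In any semigroup containing $S_W$, the system
\begin{equation}\label{eq_sys}
s\eta_1=c,\qquad t\eta_k=s\eta_{k+1}\quad(1\leq k<n),\qquad t\eta_n=r\eta_n
\end{equation}
has a solution if and only if $n\in W$.
\end{lem}

\begin{proof}
If $n\in W$ take $\eta_k=y_k$. If $n\notin W$, a solution gives
\[
z=x_0s\eta_1=x_1t\eta_1=x_1s\eta_2=\dots=x_nt\eta_n=x_nr\eta_n=0\eta_n.
\]
Multiplying on the left by $0$ yields $0=0\eta_n=z$, a contradiction.
\end{proof}

\subsection{Bands}
Let $\Omega=\{0,1,z_0,z_1,\dots,y_1,y_2,\dots\}$. We define transformations of $\Omega$ which fix $0$ and $1$, and which send to $0$ every other point not mentioned in their description. The subscripts of $s$, $t$ and $h$, and all congruences, are read modulo $2$.
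\begin{itemize}
\item $s_i$ and $t_i$ fix every $z_k$, and $y_ks_i=z_{k-1}$ and $y_kt_i=z_k$ for $k\equiv i$.
\item $h_i$ fixes the points $z_k$ with $k\equiv i$.
\item $r$ fixes the points $z_k$ with $k\in W$.
\item $x_k$, for $k\in\N$, sends $z_{k-1}$ and $z_k$ to $1$.
\end{itemize}
Let $C$ be the monoid they generate, and let $B_W$ be $C$ together with all constant maps. We identify a point of $\Omega$ with the corresponding constant map.

\begin{lem}\label{lem_var}
The monoid $B_W$ satisfies every identity of $Q$.
\end{lem}

\begin{proof}
Each generator $g$ of $C$ is idempotent, and its image is invariant under all generators. So $gwg=gw$ for all $w\in C$. Consequently the value of a word in $C$ depends only on its sequence of letters in order of first occurrence.

Suppose that $Q$ satisfies $u=v$. Let $e,f\in Q$ be the retractions with $2e=0$ and $2f=1$. The submonoid $\{1,e,f\}$ shows that $u$ and $v$ have the same letters, in the same order of first occurrence. The identity and two constant maps show that the order of last occurrences is also the same. Given distinct letters $x,a,b$ of $u$, substitute the constant $2$ for $x$, $e$ for $a$, $f$ for $b$, and the identity for the other letters. The value records which of $a,b$, if either, appears first after the last $x$. So the suffixes of $u$ and $v$ after the last $x$ have the same letters, in the same order of first occurrence.

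Now evaluate $u$ and $v$ in $B_W$. If all letters take values in $C$, the results agree. Otherwise, among the letters with values outside $C$, let $x$ be the one whose last occurrence is latest. Both words evaluate to the constant $x$ multiplied by the suffix after the last $x$, and these suffixes have the same value in $C$.
\end{proof}

Direct evaluation on $\Omega$ gives
\[
s_kx_k=t_kx_k,\qquad h_kx_k=h_kx_{k+1}\quad(k\in\N),\qquad rh_nx_n=h_0h_1\quad(n\notin W).
\]

\begin{lem}\label{lem_band}
Let $n\in\N$. In any semigroup containing $B_W$, the system
\begin{gather*}
\zeta_0=z_0,\qquad \eta_ks_k=\zeta_{k-1},\quad \eta_kt_k=\zeta_k=\zeta_kh_k\quad(1\leq k\leq n),\\
\zeta_nr=\zeta_n,\qquad \zeta_nh_0h_1=0
\end{gather*}
has a solution if and only if $n\in W$.
\end{lem}

\begin{proof}
If $n\in W$ take $\eta_k=y_k$ and $\zeta_k=z_k$. Any solution satisfies
\[
\zeta_{k-1}x_k=\eta_ks_kx_k=\eta_kt_kx_k=\zeta_kx_k=\zeta_kh_kx_k=\zeta_kh_kx_{k+1}=\zeta_kx_{k+1}
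\]
for $1\leq k\leq n$. If $n\notin W$, it follows that $z_0x_1=\zeta_nx_n=\zeta_nrh_nx_n=\zeta_nh_0h_1$. The left side is the constant $1$ and the right side is the constant $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_no}]
By Lemma~\ref{lem_nil}, the images of $r,s,t,c$ under an embedding $S_W\to M$ determine $W$. There are fewer than $2^{\aleph_0}$ quadruples in $M$, so some $S_W$ does not embed. Lemmas~\ref{lem_var} and~\ref{lem_band} give (2) in the same way, since the systems in Lemma~\ref{lem_band} involve only nine parameters. Part (3) is dual to (2).
\end{proof}

\section{Amalgamation and the universality of $\cI$}

The next lemma recasts the amalgamation results of \cite{H87,OP} in the form we need. We include a proof; the use of linear representations and residual finiteness follows \cite{OP}.

\begin{lem}\label{lem_conj}
Let $\phi,\psi:U\to\cT$ be embeddings of a finite semigroup $U$ with $\bbC U$ semisimple. Suppose that, for all $a,b\in U$, we have $a\phi\leq_\J b\phi$ if and only if $a\psi\leq_\J b\psi$. Then $\psi=\phi\theta$ for some automorphism $\theta$ of $\cT$. The same holds for embeddings of a finite inverse semigroup $U$ in $\cI$.
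\end{lem}

\begin{proof}
Choose a subsemigroup $A$ containing $U\phi\cup U\psi$, with $A\cong M_n(\bbF_2)$ in the first case and $A\cong\cI_n$ in the second. It suffices to find embeddings $\alpha,\beta$ of $A$ in a finite semigroup, inverse in the second case, with $\phi\alpha=\psi\beta$. For we may then take that semigroup inside $\cT$ or $\cI$, and extend $\alpha$ and $\beta$ to automorphisms.

In a periodic semigroup, idempotents $f<e$ are never $\J$-related. So the ambient $\J$-order restricts to the order by rank on $A$. By hypothesis there are therefore strictly increasing functions $p,q:\{0,\dots,n\}\to\N$ with
\begin{equation}\label{eq_pq}
p(\rank a\phi)=q(\rank a\psi)\qquad(a\in U).
\end{equation}
Let $e_r\in A$ be an idempotent of rank $r$, with maximal subgroup $G_r$. Let $\lambda$ be a large integer.

\emph{The case of $\cT$.} The simple $\bbC A$-modules $L(r,\chi)$ are indexed by ranks $r$ and irreducible characters $\chi$ of $G_r$. Here $L(r,\chi)e_s=0$ for $s<r$, and $L(r,\chi)e_r$ affords $\chi$; see \cite[Chapter~5]{Steinberg}. We seek a combination $\sum m(r,\chi)L(r,\chi)$ whose character takes the value $\lambda^{p(r)}$ at $e_r$ and vanishes on $G_r\setminus\{e_r\}$, for every $r$. This is a triangular system. Solving it by induction on $r$ gives rational numbers
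\[
m(r,\chi)=\lambda^{p(r)}\chi(e_r)/|G_r|+O(\lambda^{p(r)-1}),
\]
which are positive for large $\lambda$. Do the same for $q$, and multiply both solutions by one common denominator. We obtain representations $\alpha$ and $\beta$ of $A$. They are faithful because $\bbC A$ is semisimple and every simple module occurs.

By \eqref{eq_pq}, the representations $\phi\alpha$ and $\psi\beta$ of $U$ have the same trace on every element of a subgroup of $U$. As $a$ and $a^\omega a$ always have equal traces, they have the same character. Since $\bbC U$ is semisimple, after adding zero representations and changing basis we may assume that $\phi\alpha=\psi\beta$. The matrices in $A\alpha\cup A\beta$ have entries in a finitely generated commutative ring, which is residually finite. So they generate a semigroup with a finite quotient in which they remain distinct, as required.

\emph{The case of $\cI$.} We use Burnside's marks in place of characters. Consider an action of a finite inverse semigroup by partial bijections of a finite set. Apart from points lying in no domain, it is a disjoint union of transitive actions $X(H)$, indexed by the subgroups $H$ up to conjugacy; see \cite[Section~5.8]{Howie}. If $H$ has identity $e$, then $X(H)$ is the set of cosets $Hx$ with $x\in R_e$.

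The \emph{mark} of a subgroup $H'$ is the number of points fixed by all its elements. On $X(H)$ the mark of $H$ is positive. The mark of $H'$ is zero unless $H'$ lies strictly $\J$-above $H$, or is conjugate to a subgroup of $H$. Thus the table of marks is triangular, and marks determine an action up to points in no domain.

Prescribe the mark $\lambda^{n!\,p(r)-|H|}$ for each subgroup $H\leq A$ of rank $r$. If $H'$ has a non-zero mark on $X(H)$ and is not conjugate to $H$, then the exponent prescribed for $H'$ exceeds that for $H$. So for large $\lambda$ the triangular system again has a positive rational solution. Do the same for $q$ and clear denominators. The resulting actions $\alpha$ and $\beta$ contain every transitive action, so they are faithful by the Vagner--Preston Theorem. By \eqref{eq_pq}, $\phi\alpha$ and $\psi\beta$ have the same marks. After adding points in no domain and relabelling, $\alpha$ and $\beta$ map into the same $\cI_m$ and $\phi\alpha=\psi\beta$.
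\end{proof}

\begin{pro}\label{pro_chain}
Let $U_1\leq U_2\leq\cdots$ be finite semigroups. If every $\bbC U_i$ is semisimple, then $\bigcup_iU_i$ embeds in $\cT$. If every $U_i$ is inverse, then $\bigcup_iU_i$ embeds in $\cI$.
\end{pro}

\begin{proof}
Each embedding of $U_i$ induces a quasi-order on $U_i$, by pulling back $\leq_\J$. The quasi-orders obtained in this way form a finite non-empty set, and those on $U_{i+1}$ restrict to such quasi-orders on $U_i$. By K\"onig's Lemma there are embeddings $\phi_i$ of $U_i$ such that $\phi_i$ and $\phi_{i+1}$ induce the same quasi-order on $U_i$, for all $i$. By Lemma~\ref{lem_conj} we may successively compose each $\phi_{i+1}$ with an automorphism so that it extends $\phi_i$. The union of these maps is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_inv}]
The first assertion follows from Proposition~\ref{pro_chain}. The parameters of a finite system over $\cI$ lie in a copy $A$ of some $\cI_n$. A solution in a locally finite extension generates, together with $A$, a finite inverse semigroup. This embeds in $\cI$ over $A$, so $\cI$ is existentially closed.

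Conversely let $E$ be countable and existentially closed. We may assume that $E\leq\cI$. If a finite inverse semigroup $C\leq\cI$ contains a subset $X$ of $E$, then the multiplication table of $C$, with the inequations between its elements, is a finite system over $X$. So $E$ contains a copy of $C$ over $X$. It follows that every finite subset of $E$ lies in a copy of some $\cI_n$ inside $E$, and that $E$ inherits the extension property from $\cI$. Hence $E\cong\cI$ by Subsection~\ref{sub_TI}.
\end{proof}

\section{Subsemigroups of $\cT$}

The main observation of this section is that all actions of a matrix monoid become uniformly bounded when they are linearised in a different characteristic.

\begin{lem}\label{lem_perm}
Let $M=M_n(\bbF_q)$, let $F$ be a field whose characteristic does not divide $q$, and let $X$ be a finite right $M$-set. Then $FX$ is $|M|$-bounded. The same holds for left $M$-sets.
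\end{lem}

\begin{proof}
Let $M_{(r)}$ be the set of matrices of rank at most $r$, let $X_r=XM_{(r)}$, and put $X_{-1}=\varnothing$. The identity $\varepsilon_r$ of the ideal $FM_{(r)}$ is a central idempotent of $FM$, and $(FX)\varepsilon_r=FX_r$. So $FX$ is the direct sum of a module annihilated by $M$ and the modules $FX_r/FX_{r-1}$.

Suppose that $x$ and $xm$ both lie in $X_r\setminus X_{r-1}$, where $m\in M$. Write $x=x_0a$ with $a\in M_{(r)}$. Then $a$ and $am$ both have rank $r$, so $a\in amM$ and $x\in xmM$. Hence the sets $xM\setminus X_{r-1}$, for $x\in X_r\setminus X_{r-1}$, partition $X_r\setminus X_{r-1}$. Each spans a submodule of $FX_r/FX_{r-1}$ of dimension at most $|M|$. The last statement follows by transposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_char}]
(1)$\Rightarrow$(3). Assume that $S\leq\cT$, and choose $q$ prime to the characteristic of $F$. There is a chain $A_1\leq A_2\leq\cdots$ of subsemigroups of $\cT$ such that $S_i\leq A_i$ and each $A_i$ is a full matrix monoid over $\bbF_q$. Let $V_j=FA_j$, which is a faithful representation of $S_j$. For $j\geq i$, apply Lemma~\ref{lem_perm} to the $A_i$-set $A_j$. It shows that $V_j$ is $|A_i|$-bounded over $A_i$, and hence over $S_i$.

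(3)$\Rightarrow$(2). Since $F$ is finite, $S_i$ has only finitely many representations of dimension at most $d_i$, up to isomorphism. Let $\cP_i$ be the finite set of indecomposable representations of $S_i$ which are summands of $V_j$ for infinitely many $j$. For all large $j$, the indecomposable summands of $V_j$ over $S_i$ belong to $\cP_i$. Therefore the natural homomorphism
\[
S_i\to R_i=\prod_{L\in\cP_i}\End_F(L)
\]
is injective. By the Krull--Schmidt theorem, each member of $\cP_{i+1}$ restricts to a direct sum of members of $\cP_i$, and each member of $\cP_i$ occurs in one of these sums. Choosing such decompositions gives a block-diagonal algebra embedding $R_i\to R_{i+1}$ that extends the inclusion $S_i\to S_{i+1}$. So $S$ embeds in the direct limit of the $R_i$.

(2)$\Rightarrow$(1). The multiplicative semigroup of an ultramatricial $F$-algebra is the union of a chain of finite direct products of monoids $M_n(F)$. The complex algebra of such a product is a tensor product of the algebras $\bbC M_n(F)$, so it is semisimple. Apply Proposition~\ref{pro_chain}.
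\end{proof}

\section{Completely regular semigroups within $\cT$}

Theorem~\ref{thm_main} will be deduced from the following statement about finite semigroups. The point is that the bound does not depend on $A$.

\begin{pro}\label{pro_bound}
There is a function $d:\N\to\N$ with the following property. Let $A$ be a finite completely regular semigroup which is a monoid or is orthodox, and suppose that neither $Q$ nor $Q^{opp}$ divides $A$. Then $A$ has a faithful representation over $\bbF_2$ whose restriction to each subsemigroup $U$ is $d(|U|)$-bounded.
\end{pro}

We first isolate a property of actions which excludes the zigzags of Section~4, and show that it yields bounded representations. We then find enough actions of $A$ with this property.

\subsection{Tight actions}
For a right $U$-set $X$ and a left $U$-set $Y$, the tensor product $X\otimes Y$ is the quotient of $X\times Y$ by the equivalence generated by the \emph{moves} $(xu,y)\leftrightarrow(x,uy)$, for $u\in U$. We call a finite right $U$-set $X$ \emph{tight over $U$} if the following holds for every left $U$-set $Y$:
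\begin{quote}
if $x\otimes y=x'\otimes y'$ in $X\otimes Y$, then there is $x''\in xU^1$ such that $x\otimes y=x''\otimes y'$ in $xU^1\otimes Y$.
\end{quote}
An $A$-set is \emph{tight} if it is tight over every subsemigroup of $A$. Tight left $A$-sets are defined dually.

The first step of the next proof is modelled on Lambek's duality between flat and injective modules.

\begin{lem}\label{lem_tight}
There is a non-decreasing function $d$ with the following property. If $A$ is a finite semigroup and $X$ is a tight right or left $A$-set, then $A$ has a representation over $\bbF_2$ which separates the same elements of $A$ as the action on $X$, and whose restriction to each $U\leq A$ is $d(|U|)$-bounded.
\end{lem}

\begin{proof}
Transposition interchanges left and right representations and preserves boundedness, so we may take $X$ to be a right $A$-set. The set $2^X$ of functions $X\to\{0,1\}$ is a left $A$-set, with $(af)(x)=f(xa)$. Regard the vector space $X^*=\bbF_3[2^X]$ as a finite left $A$-set, and linearise once more to obtain $\bbF_2X^*$. This representation separates the same elements as $X$. We show that it is bounded over a given $U\leq A$.

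Let $Y$ be the left $U$-set $\prod_{x\in X}2^{xU^1}$, and let $f\mapsto\hat f$ be the embedding of $2^X$ in $Y$ given by restriction. For each $x\in X$, evaluating the $x$-coordinate of $y$ at $v$ is a well-defined function of $v\otimes y\in xU^1\otimes Y$. Hence
\begin{equation}\label{eq_eval}
v\otimes\hat f=v'\otimes\hat g\ \text{ in }\ xU^1\otimes Y\quad\Longrightarrow\quad f(v)=g(v').
\end{equation}
We claim that the same conclusion holds when $v\otimes\hat f=v'\otimes\hat g$ in $X\otimes Y$. Take a sequence of moves
\[
(v,\hat f)=(x_0,y_0),\ (x_1,y_1),\ \dots,\ (x_k,y_k)=(v',\hat g).
\]
By tightness there are $v_i\in x_iU^1$ with $x_i\otimes y_i=v_i\otimes\hat f$ in $x_iU^1\otimes Y$. One of $x_iU^1$ and $x_{i+1}U^1$ contains the other, and over the larger one we have $v_i\otimes\hat f=v_{i+1}\otimes\hat f$. Now \eqref{eq_eval} gives $f(v)=f(v_0)=\dots=f(v_k)=g(v')$, proving the claim.

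So there is a function $\beta:X\otimes Y\to\{0,1\}$ with $\beta(x\otimes\hat f)=f(x)$ for all $x$ and $f$. Sending $y$ to the function $x\mapsto\beta(x\otimes y)$ is a $U$-equivariant retraction of $Y$ onto $2^X$.

Let $Z$ be the product of the left $U$-sets $2^C$, where $C$ runs over the quotients of the right $U$-set $U^1$. Its size is bounded in terms of $|U|$. Every factor has a fixed point, so each $2^{xU^1}$ is a retract of $Z$. Thus $2^X$ is a retract of $Z^m$, where $m=|X|$.

Put $V=\bbF_3Z$ and $M=\End(V)$. Then $X^*$ is a retract of the $U$-set $\bbF_3[Z^m]=V^{\otimes m}$, on which $U$ acts through the diagonal action of the monoid $M$. Therefore $\bbF_2X^*$ is, over $U$, a direct summand of $\bbF_2[V^{\otimes m}]$. The latter is $|M|$-bounded by Lemma~\ref{lem_perm}, and $|M|$ is bounded in terms of $|U|$.
\end{proof}

Tightness can be lifted along maps which behave like coverings.

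\begin{lem}\label{lem_lift}
Let $X$ be a finite right $U$-set. Suppose that for each $x\in X$ there is a $U$-equivariant map $\pi$ from $X$ to a $U$-set $\Lambda$ that is tight over $U$, with the following property: if $vU^1=xU^1$, $w\in U^1$ and $(vw)\pi=v\pi$, then $vw^k=v$ for some $k\geq1$. Then $X$ is tight over $U$.
\end{lem}

\begin{proof}
Let $x\otimes y=x'\otimes y'$ in $X\otimes Y$. We may replace $(x,y)$ by any pair equivalent to it in $xU^1\otimes Y$, and we choose one with $|xU^1|$ least. Let $C$ be the class of the new pair $(x,y)$ in $xU^1\otimes Y$. Then $vU^1=xU^1$ for all $(v,z)\in C$.

Take the map $\pi$ provided for $x$. As $\Lambda$ is tight, a sequence of moves within $(x\pi)U^1\times Y$ leads from $(x\pi,y)$ to a pair with second coordinate $y'$. It suffices to lift this sequence to $C$. Suppose that the current pair is $(v\pi,z)$, with $(v,z)\in C$.

A move to $((v\pi)u,z')$, where $z=uz'$, lifts to $(vu,z')\in C$. The other possibility is a move to $(\nu,uz)$, where $\nu\in(x\pi)U^1$ and $\nu u=v\pi$. Since $vU^1=xU^1$, we have $\nu=(vw)\pi$ for some $w\in U^1$. Then $(vwu)\pi=v\pi$, so $v(wu)^k=v$ for some $k\geq1$. The point $v'=v(wu)^{k-1}w$ satisfies $v'u=v$ and $v'\pi=\nu$. So $(v',uz)\in C$ is a lift.
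\end{proof}

\subsection{Rigid actions}
Let $K$ be a $\J$-class of a finite completely regular semigroup $A$. We call an action of $A_K$ on a finite set \emph{rigid} if any two $\J$-related idempotents of $A_K$ with a common fixed point act identically. The splitting in the next proof adapts the known projectivity of Sch\"utzenberger representations for one-sided regular bands and bands of groups \cite{Saliola,MaSt}.

\begin{lem}\label{lem_rigid}
If $A_K$ acts rigidly on $\Lambda$ on the right, then $\Lambda^\infty$ is a tight $A$-set.
\end{lem}

\begin{proof}
Write $a\approx b$ if $a$ and $b$ act identically on $\Lambda^\infty$. If $e$ and $f$ are $\L$-related idempotents then $e\approx f$. Indeed, either both lie outside $A_K$, or both fix every point of $\Lambda e$. It follows that
\begin{equation}\label{eq_fsf}
fsf\approx sf\qquad(s\in A^1,\ f=f^2\in A),
\end{equation}
because $t=sf$ is $\L$-related to $ft$, and so $ft=(ft)^\omega ft\approx t^\omega ft=t$.

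Fix $U\leq A$. We shall show that each $U$-subset of $\Lambda^\infty$ spans a direct summand of the $U$-module $\bbQ\Lambda^\infty$. In what follows, Green's relations are taken in the completely regular monoid $U^1$. A \emph{strong orbit} is a class of points that can be reached from one another under $U^1$.

Let $O\subseteq\Lambda$ be a strong orbit and choose $\lambda\in O$. Let $e$ be an idempotent in the minimal ideal of the stabiliser of $\lambda$ in $U^1$, and put $D=\{s\in U^1:s\not\geq_\J e\}$. Then $\lambda s\in O$ if and only if $s\notin D$. For if $\lambda st=\lambda$ then $e\leq_\J st\leq_\J s$, while if $s\geq_\J e$ then $es\,\R\,e$. Put
\[
H=\{h\in H_e:\lambda h=\lambda\},\qquad \eta=\frac1{|H|}\sum_{h\in H}h,\qquad
\xi=\lambda\Bigl(\prod_{f=f^2\in D}(1-f)\Bigr)\eta,
\]
with the product taken in any order. By \eqref{eq_fsf}, $(1-f)af$ acts as zero for every $a\in\bbQ U^1$. Taking $f=s^\omega$, we see that $\xi s=0$ for $s\in D$. For $s\notin D$, the difference $\xi s-\lambda s$ is a linear combination of points of $\lambda U^1\setminus O$.

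We claim that, for $s\notin D$, the vector $\xi s$ depends only on $\lambda s$. Suppose that $\lambda s=\lambda s'\in O$, and put $a=es$ and $a'=es'$, so that $a,a'\in R_e$. The idempotents $a^\omega$ and $(a')^\omega$ are $\J$-related and fix $\lambda s$, so rigidity gives $a^\omega\approx(a')^\omega$. Choose $b\in L_e$ with $ab=e$ and $ba=a^\omega$. Then $a'b\in H_e$ and $\lambda a'b=\lambda ab=\lambda$, so $a'b\in H$. Since $\xi h=\xi$ for all $h\in H$, we obtain
\[
\xi s=\xi a=\xi a'ba=\xi a'a^\omega=\xi a'(a')^\omega=\xi a'=\xi s',
\]
as claimed.

We may therefore define $\xi_\mu=\xi s$ for $\mu=\lambda s\in O$. These vectors span a submodule $V_O$. For the strong orbit $\{\infty\}$ put $\xi_\infty=\infty$. Each $\xi_\mu$ equals $\mu$ plus a combination of points in strictly lower strong orbits. So $\bbQ\Lambda^\infty=\bigoplus_OV_O$, and the span of any $U$-subset is the sum of the $V_O$ for the strong orbits it contains.

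Now let $x\otimes y=x'\otimes y'$ in $\Lambda^\infty\otimes Y$. A $U$-linear projection of $\bbQ\Lambda^\infty$ onto $\bbQ[xU^1]$ induces a linear map $\bbQ[\Lambda^\infty\otimes Y]\to\bbQ[xU^1\otimes Y]$. It sends $x\otimes y$ to $x\otimes y$, and $x'\otimes y'$ to a linear combination of basis elements $x''\otimes y'$ with $x''\in xU^1$. One of these must equal $x\otimes y$.
\end{proof}

\begin{cor}\label{cor_reg}
Let $B$ be a finite completely regular semigroup such that, for every $\J$-class $K$, each element of $B_K$ acts on $\Lambda_K$ as a constant map. Then $B^1$ is a tight right $B$-set. Dually, if each element of $B_K$ acts on $I_K$ as a constant map for every $K$, then $B^1$ is a tight left $B$-set.
\end{cor}

\begin{proof}
Let $x\in B^1$, and let $K$ be its $\J$-class in $B^1$. The action on $\Lambda_K$ is rigid, because constant maps with a common fixed point are equal. So $\Lambda_K^\infty$ is tight. Define an equivariant map $\pi:B^1\to\Lambda_K^\infty$ by sending $v$ to the $\L$-class of $x^\omega v$ if $x^\omega v\in K$, and to $\infty$ otherwise. If $v\,\R\,x$ and $(vw)\pi=v\pi$, then $vw\,\H\,v$. By Green's Lemma, right multiplication by $w$ permutes $H_v$, so $vw^k=v$ for some $k\geq1$. Apply Lemma~\ref{lem_lift}.
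\end{proof}

\subsection{Proof of Proposition~\ref{pro_bound}}
Let $d$ be the function of Lemma~\ref{lem_tight}. We call an action of $A$ \emph{good} if some representation of $A$ over $\bbF_2$ separates the same elements and is $d(|U|)$-bounded over each $U\leq A$. Tight actions are good. Since we may take direct sums, it suffices to separate the elements of $A$ by good actions. Fix a $\J$-class $K$ of $A$.

\medskip
\emph{Step 1. If $g\in A$ is idempotent, then any $\L$-related idempotents $e,f\in gAg$ act identically on $\Lambda_K^\infty$. Dually, any $\R$-related idempotents in $gAg$ act identically on $I_K^\infty$.}

We may assume that $e,f\in A_K$. Suppose that $\lambda e\neq\lambda f$. Replacing $\lambda$ by $\lambda g$, we may assume that $\lambda g=\lambda$. As $ef=e$ and $fe=f$, both $e$ and $f$ fix $\lambda e$ and $\lambda f$, and $\lambda$ differs from these two points. On the set $\{\lambda e,\lambda f,\lambda\}$ the element $g$ acts as the identity, $e$ and $f$ act as the two retractions onto $\{\lambda e,\lambda f\}$, and suitable elements of $K$ act as the three constant maps. So $Q$ divides $A$, a contradiction. The dual argument uses $Q^{opp}$.

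\medskip
\emph{Step 2. The actions on $\Lambda_K^\infty$ and on $I_K^\infty$ are good.}

Let $B$ be the quotient of $A$ acting faithfully on $\Lambda_K^\infty$. Suppose that $\bar g\in B$ is idempotent and that $\bar e,\bar f\in\bar gB\bar g$ are $\L$-related idempotents. Lift them to idempotents $g\in A$ and $e,f\in gAg$. Then $(efe)^\omega$ and $(fe)^\omega$ are $\L$-related idempotents of $gAg$ which map to $\bar e$ and $\bar f$. By Step~1, $\bar e=\bar f$.

Consequently, for each $\J$-class $K'$ of $B$, any two elements $p,q$ of $\bar gB\bar g\cap K'$ are $\R$-related, since $p\,\R\,(pq)^\omega=q^\omega\,\R\,q$. If $b\in B_{K'}$ and $x\in K'$, then $bx\,\R\,bxb^\omega\in b^\omega Bb^\omega\cap K'$. So $b$ acts on $I_{K'}$ as a constant map. By Corollary~\ref{cor_reg}, $B^1$ is a tight left $B$-set, and it is faithful. Apply Lemma~\ref{lem_tight} to $B$ and pull the representation back to $A$. This shows that $\Lambda_K^\infty$ is good, and the argument for $I_K^\infty$ is dual.

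\medskip
\emph{Step 3. A good action which detects the group coordinate.}

Choose an idempotent $e_0\in K$, with $\R$-class $R$ and $\H$-class $G$. For $x,x'\in R$ write $x\equiv x'$ if $xy=x'y$ for all $y\in K$. Left multiplication by $G$ and right multiplication by $A_K$ induce commuting actions on $X_K=R/{\equiv}$. Let $\Lambda$ be the set of $G$-orbits on $X_K$. The $G$-orbits on $R$ are its $\H$-classes, so $\Lambda$ is a quotient of the $A_K$-set $\Lambda_K$.

We claim that the action on $\Lambda$ is rigid. If $A$ is orthodox then $x\equiv xe_0\in G$ for all $x\in R$, so $\Lambda$ is a single point. Suppose that $A$ is a monoid, so that Step~1 applies with $g=1$. Let $e,f\in A_K$ be $\J$-related idempotents with a common fixed point in $\Lambda$. The idempotent $p=(ef)^\omega$ also fixes this point, and $e\,\R\,p\,\L\,f$. By Step~1, $p$ and $f$ act identically on $\Lambda$, so it remains to compare $e$ with $p$.

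Let $x\in R$ represent the fixed point. Then $xe\equiv hx$ for some $h\in G$. As $e$ is idempotent, $h^2x\equiv hx$, and hence $xe\equiv x$. Similarly $xp\equiv x$. For $y\in K$, the elements $ey$ and $py$ are $\R$-related by Step~1, and both are $\L$-related to $y$. Moreover $xey=xy=xpy$. Left multiplication by $x$ is injective on each $\H$-class of the completely simple semigroup $K$, so $ey=py$. This holds for all $y\in K$, so $e$ and $p$ act identically on $X_K$. The claim follows.

By Lemma~\ref{lem_rigid}, $\Lambda^\infty$ is tight. The quotient map $X_K^\infty\to\Lambda^\infty$ satisfies the hypothesis of Lemma~\ref{lem_lift}, because $vw=hv$ with $h\in G$ implies $vw^{|G|}=v$. So $X_K^\infty$ is tight, and hence good.

\medskip
\emph{Step 4. These actions separate the elements of $A$.}

Suppose that $a$ and $b$ act identically on $\Lambda_K^\infty$, $I_K^\infty$ and $X_K^\infty$ for every $K$. They belong to the same sets $A_K$, so they lie in one $\J$-class $K$. They induce the same constant maps on $\Lambda_K$ and on $I_K$, so $a\,\H\,b$. Finally $xay=xby$ for all $x\in R$ and $y\in K$. Cancelling in the Rees matrix representation of $K$ gives $a=b$. \qed

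\subsection{Proof of Theorem~\ref{thm_main}}
The implication (1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). If $N\in\bV$, then all the monoids $S_W^1$ lie in $\mathcal{C}$, since they satisfy $xy=yx$ and $x^2=x^3$. If $Q\in\bV$, then all the $B_W$ lie in $\mathcal{C}$ by Lemma~\ref{lem_var}. If $Q^{opp}\in\bV$, then their opposites do. In each case the proof of Theorem~\ref{thm_no} shows that (2) fails.

(3)$\Rightarrow$(1). Every member of $\bV$ is completely regular, by assumption or because $N\notin\bV$. None is divisible by $Q$ or $Q^{opp}$. (A monoid which divides a monoid as a semigroup also divides it as a monoid.) Let $S\in\mathcal{C}$, and write $S$ as the union of a chain of members $S_j$ of $\bV$. Proposition~\ref{pro_bound} provides representations $V_j$ satisfying condition (3) of Theorem~\ref{thm_char}, with $F=\bbF_2$ and $d_i=d(|S_i|)$. Hence $S$ embeds in $\cT$. \qed

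\section{Consequences and an open problem}

A band is \emph{regular} if $\L$ and $\R$ are congruences on it. Regular bands form a variety which contains neither $Q$ nor $Q^{opp}$.

\begin{cor}
The semigroup $\cT$ embeds every countable regular band, every countable locally finite completely simple semigroup, and every countable semigroup satisfying $x_1x_2x_3=0$.
\end{cor}

\begin{proof}
The first assertion is a case of Theorem~\ref{thm_main}. If $K$ is a finite completely simple semigroup, then the divisors of $K^1$ have at most two $\J$-classes, whereas $Q$ has three. So Proposition~\ref{pro_bound} and Theorem~\ref{thm_char} give the second.

For the third, let $A$ be finite with $A^3=\{0\}$. For $z\in A\setminus\{0\}$, let $V_z$ be the quotient of the right module $\bbF_2A^1$ by the span of $A^2\setminus\{z\}$. The direct sum of the $V_z$ is faithful. Each element of $A$ has rank at most $2$ on $V_z$. So for $U\leq A$ the span of $V_zU$ has dimension at most $2|U|$, and the common kernel of $U$ has codimension at most $2|U|$. Thus $V_z$ is the direct sum of a $U$-module of dimension at most $4|U|$ and a module annihilated by $U$. Apply Theorem~\ref{thm_char}.
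\end{proof}

In particular, the number of factors in Theorem~\ref{thm_no}(1) cannot be lowered. That theorem was proved by counting, but Theorem~\ref{thm_char} also gives explicit counterexamples.

\begin{cor}
If $W$ is not ultimately periodic, for instance if $W$ is the set of squares, then $S_W$ does not embed in $\cT$.
\end{cor}

\begin{proof}
Suppose that $S_W$ embeds in $\cT$, and hence in an ultramatricial $\bbF_2$-algebra $R$. Choose a finite semisimple subalgebra $R_0$ containing $r,s,t,c$. Then $R_0$ is a direct summand of $R$ as a left $R_0$-module, so the system \eqref{eq_sys} is solvable in $R$ if and only if it is solvable in $R_0$. Consider the subset of $R_0$ consisting of the possible values of $\eta_k$, given the first $k$ equations. Each of these subsets determines the next by a fixed rule, so they form an ultimately periodic sequence. By Lemma~\ref{lem_nil}, $W$ is ultimately periodic.
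\end{proof}

\begin{rmk}
The uniqueness statement of Theorem~\ref{thm_inv} fails as badly as possible for semigroups. By the usual union-of-chains construction, each $S_W$ embeds in a countable existentially closed locally finite semigroup. By Lemma~\ref{lem_nil}, a countable semigroup embeds $S_W$ for only countably many $W$. So there are $2^{\aleph_0}$ isomorphism types of countable existentially closed locally finite semigroups.
\end{rmk}

Theorem~\ref{thm_main} covers all pseudovarieties of monoids, but not all pseudovarieties of semigroups. Any pseudovariety of semigroups which contains $Q$, $Q^{opp}$, or all finite members of class (1) of Theorem~\ref{thm_no}, has no countable universal object. We have not classified the remaining ones.

\begin{problem}
Are conditions (1) and (2) of Theorem~\ref{thm_main} equivalent for every pseudovariety of semigroups? Which pseudovarieties satisfy them?
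\end{problem}

\end{document}
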